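\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\E}{\mathscr E}
\newcommand{\A}{\mathcal A}
\newcommand{\Lnc}{\Lambda_{\rm nc}}

\title{Intersections of Kleinian limit sets with rectifiable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated non-elementary Kleinian group with limit set $\Lambda$. We prove that $\Gamma$ is geometrically infinite if and only if some rectifiable curve meets the non-conical part of $\Lambda$ in positive length. Consequently, $\Lambda$ is purely unrectifiable exactly when $\Gamma$ is geometrically finite and $\Lambda$ contains no round circle. In particular, the limit set of a singly degenerate surface group, a uniformly wiggly dendrite of zero area, covers all but an arbitrarily small proportion of some $C^1$ arc. We allow cusps and arbitrarily short geodesics.
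\end{abstract}

\section{Introduction}

When a cocompact Fuchsian group is deformed inside a Bers slice, its limit circle turns into a fractal Jordan curve. This curve is purely unrectifiable: no rectifiable curve meets it in positive length. At a generic point of the boundary of the slice, the curve collapses to a dendrite of Hausdorff dimension 2 and zero area. Is the dendrite purely unrectifiable as well?

Ivrii and Vu \cite{IV} determined how much of a rectifiable curve a continuum $K$ can capture, provided that $K$ is {\em uniformly porous on lines} (UPL), meaning that every segment passes through the center of a hole of comparable size. For a gauge $\phi(t)=tL(t)$ with $L$ non-increasing, they found that some rectifiable curve $\gamma$ has $\mathcal H^\phi(K\cap\gamma)>0$ exactly when $\int_0^1dt/\phi(t)<\infty$. For dynamically defined sets, one verifies porosity or unrectifiability by blowing up small pieces to unit size. For a Kleinian group, this can only be done at conical limit points. We will see that the remaining limit points behave in the opposite way.

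By a {\em Kleinian group} we mean a non-elementary discrete subgroup $\Gamma$ of $G=\mathrm{PSL}_2(\mathbb C)$. Its limit set $\Lambda$ may be the whole sphere. We write $M=\Gamma\backslash\mathbb H^3$ and let $\mathcal C\subset M$ be the convex core. A limit point is {\em conical} if a geodesic ray ending there returns to a compact subset of $M$ at arbitrarily large times. The other limit points form the {\em non-conical limit set} $\Lnc$. Our main result is:

\begin{theorem}\label{main}
A finitely generated Kleinian group is geometrically infinite if and only if there is a rectifiable curve $\gamma$ with
$$
\mathcal H^1(\Lnc\cap\gamma)>0.
$$
In this case, for every $\varepsilon>0$, some $C^1$ arc $\gamma$ satisfies $\mathcal H^1(\Lnc\cap\gamma)>(1-\varepsilon)\mathcal H^1(\gamma)$.
\end{theorem}

This leads to a classification of purely unrectifiable limit sets:

\begin{theorem}\label{classification}
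The limit set of a finitely generated Kleinian group is purely unrectifiable if and only if the group is geometrically finite and the limit set contains no round circle.
\end{theorem}

Finite generation enters only through two coarse properties of the convex core. In particular, we need neither tameness nor models of degenerate ends.

\begin{theorem}\label{general}
Let $\Gamma$ be a torsion-free Kleinian group. Suppose that

{\em (H1)} the unit neighborhood of $\partial\mathcal C$ has finite volume, and

{\em (H2)} $\mathcal C$ contains points $y_j\to\infty$ at which the injectivity radius is bounded below.

\noindent Then some rectifiable curve meets $\Lnc$ in positive length.
\end{theorem}

The closest earlier results concern dimension. Bishop and Jones \cite{BJ} proved that the limit set of a finitely generated geometrically infinite group has dimension 2. Mj and Yang \cite{MY} proved the same for $\Lnc$, following work on manifolds of bounded geometry in \cite{BJlil, KL}. Dimension does not decide our question, since a planar set of dimension 2 can be purely unrectifiable. For unrectifiability and rigidity results based on conical points, see \cite{DSU, Duf}.

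To prove Theorem \ref{general}, we measure how much length a curve can save by passing through points whose geodesic rays travel far into the convex core. If $\Lnc$ is purely unrectifiable, this saving is a nearly superharmonic function of small energy. Here we use (H1) in the spirit of \cite{BJ}: the core has a small boundary. We then show that slightly bent curves profit from fluctuations of the saving by more than they lose in length. For random environments, this phenomenon goes back to Leighton and Shor \cite{LS}; see also \cite{DW, OPW}. In our setting, randomness is replaced by an equidistribution property of directions. An iteration in the style of De Giorgi \cite{DG} then gives a contradiction. The argument is indirect and does not produce an explicit curve.

\subsection*{Example 1: Singly degenerate groups}

Let $\Gamma$ be a closed surface group without parabolics which has exactly one degenerate end. Its limit set has zero area \cite{Can}, is uniformly wiggly \cite{BJwiggly} and is a dendrite \cite{Mj}. By Theorem \ref{main}, it nearly covers a $C^1$ arc, so the question above has a negative answer. By contrast, uniformly wiggly quasicircles are UPL \cite{IV}. The divergence half of the integral test of \cite{IV} fails for these dendrites for every gauge to which it applies.

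\subsection*{Example 2: Escaping geodesics}

If $\Lambda$ is the whole sphere and $M$ has infinite volume, then (H1) is vacuous and (H2) holds. Thus Theorem \ref{general} applies, whether or not $\Gamma$ is finitely generated. For instance, in the infinite cyclic cover of a closed hyperbolic 3-manifold that fibers over the circle, almost every geodesic ray is recurrent \cite{Can}. Nevertheless, there is a $C^1$ arc of directions along which 99\% of the rays escape to infinity.

\section{Background on limit sets and frames}

In this section, we reduce Theorems \ref{main} and \ref{classification} to Theorem \ref{general} and prove two estimates for functions on the frame bundle. We use the upper half-space model $\mathbb H^3=\{(z,t):z\in\mathbb C,\ t>0\}$ and write $\fr{z,\lambda}\in G$ for the affine map $\zeta\mapsto z+\lambda\zeta$.

\begin{lemma}\label{conical}
If a rectifiable curve meets the conical limit set in positive length, then $\Lambda$ contains a round circle.
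\end{lemma}

\begin{proof}
We may assume that the curve is a $C^1$ arc $\gamma$ and that $0$ is both a conical point and a density point of $\Lambda\cap\gamma$. Choose $t_n\to0$ and $\sigma_n\in\Gamma$ so that $\sigma_n\fr{0,t_n}$ converges to some $g\in G$. Every point of the tangent line $T$ of $\gamma$ at $0$ is a limit of points of $\Lambda/t_n$. Hence $g(T)\subset\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{classification}, assuming Theorem \ref{general}]
By Selberg's lemma, we may pass to a torsion-free subgroup of finite index. If $\Gamma$ is geometrically finite, then $\Lnc$ is countable \cite{BM}. Otherwise, the thick part of $\mathcal C$ is not compact \cite{Bow}, which is (H2).

By the Ahlfors finiteness theorem and a theorem of Thurston, $\partial\mathcal C$ is a possibly empty hyperbolic surface of finite area in its path metric; see \cite{EM, BJ}. Each cusp of this surface is covered by balls of bounded radius about points $p_n$ which lie on parabolic loops of length $O(e^{-n})$. A ball of bounded radius about $p_n$ in $M$ has volume $O(e^{-n})$, and (H1) follows.

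This proves the equivalence in Theorem \ref{main}. For its last assertion, cover almost all of the curve by countably many $C^1$ arcs and take a short subarc about a density point. Theorem \ref{classification} now follows from Lemma \ref{conical}.
\end{proof}

From now on, $\Gamma$ is torsion-free. Elements of $X=\Gamma\backslash G$ are called {\em frames}. For $x=\Gamma g$, let $x(z,t)\in M$ be the projection of $g(z,t)$, and put $\pi(x)=x(0,1)$. We regard functions on $M$ as functions on $X$ by means of $\pi$. Haar measure on $X$, denoted by $|\cdot|$, is invariant under right translations.

We give $G$ a left-invariant, right $\mathrm{PSU}(2)$-invariant metric for which $G\to\mathbb H^3$ is a Riemannian submersion, and write $|g|=\dist(1,g)$. For an absolute constant $C_0\ge1$,
\begin{equation}\label{eq:conj}
|g^{-1}kg|\le e^{C_0|g|}\,|k|,\qquad g,k\in G.
\end{equation}

The maps $q_\pm=\fr{\pm\frac14,\frac12}$ send $[-\frac12,\frac12]$ to its two halves. For a function $f$ on $X$, define
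$$
D_gf(x)=f(xg)-f(x),\qquad \A f(x)=\frac{f(xq_+)+f(xq_-)}2,
$$
and let $\bar f(x)$ be the average of $f$ over the {\em rotations} $x\fr{0,e^{i\theta}}$ of $x$. The {\em $p$-energy} of $f$ is
$$
\E_p(f)=\|D_{q_+}f\|_p^p+\|D_{q_-}f\|_p^p .
$$
We abbreviate $\E=\E_2$. The next lemma is a quantitative form of the classical argument of Hopf and Mautner.

\begin{lemma}\label{hopf}
Let $f:X\to[0,1]$ be Lipschitz, $1\le p\le2$, $g\in G$ and $0<\eta\le1/2$. Then
\begin{equation}\label{eq:hopf}
\bigl\|(|D_gf|-\eta)_+\bigr\|_p\lesssim\bigl(|g|+\log(1/\eta)\bigr)^2\,\E_p(f)^{1/p}.
\end{equation}
If $K\subset G$ is compact, then
\begin{equation}\label{eq:jump}
\Bigl|\Bigl\{x:\sup_{k\in K}|D_{gk}f(x)|\ge\eta\Bigr\}\Bigr|\lesssim\eta^{-9}(1+|g|)^4\,\E(f).
\end{equation}
The constants depend only on $K$ and the Lipschitz constant of $f$.
\end{lemma}

\begin{proof}
Put $q=q_+$. The element $g$ is a product of $O(1+|g|)$ bounded parabolic elements, each of which fixes one of the two fixed points of $q$. Any such element can be written as $q^{\pm n}k_nq^{\mp n}$ with $|k_n|\lesssim2^{-n}$. Since $D_{ab}f(x)=D_af(x)+D_bf(xa)$, the function $D_gf$ is a sum of $O(n(1+|g|))$ right translates of $\pm D_qf$ and an error of size $O(2^{-n}(1+|g|))$. Choosing $n\asymp\log((1+|g|)/\eta)$ gives (\ref{eq:hopf}). For (\ref{eq:jump}), replace $K$ by a $c\eta$-net with $O(\eta^{-6})$ points and apply Chebyshev's inequality to (\ref{eq:hopf}).
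\end{proof}

The second estimate says that averages over large pieces of horospheres forget the direction of a frame. It is a form of the decay of matrix coefficients. We derive it by the standard Casimir method, cf.~\cite{Rat}, which makes no assumption on the volume of $X$.

\begin{lemma}\label{mixing}
Suppose that $v$ and all its derivatives along left-invariant vector fields lie in $L^2(X)$, and that $\bar v=0$. For every square $Q\subset\mathbb C$ of side length $R\ge1$,
$$
\biggl\|\frac1{|Q|}\int_Qv(\,\cdot\,\fr{z,1})\,dA(z)\biggr\|_2\lesssim R^{-1/3}\|v\|_{W^{1,2}}.
$$
\end{lemma}

\begin{proof}
For $0<r\le1$, put
$$
P_rv(x)=\frac{r^2}\pi\int_{\mathbb C}e^{-r^2|z|^2}v(x\fr{z,1})\,dA(z),\qquad m(r)=(P_rv,v).
$$
We claim that $m(r)\lesssim r\|v\|_{W^{1,2}}^2$. Rotations commute with $P_r$ and preserve the Sobolev norm, so we may assume that $v(x\fr{0,e^{i\theta}})=e^{in\theta}v(x)$ with $n\ne0$.

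The complexified Lie algebra of $G$ is spanned by two commuting $\mathfrak{sl}_2$-triples $\mathsf E,\mathsf H,\mathsf F$ and $\bar{\mathsf E},\bar{\mathsf H},\bar{\mathsf F}$, with $\mathsf E^*=-\bar{\mathsf E}$ and similarly for $\mathsf H,\mathsf F$. Here $\mathsf E,\bar{\mathsf E}$ differentiate along the translations $\fr{z,1}$, the field $\mathsf H+\bar{\mathsf H}$ generates the dilations $\fr{0,e^{2s}}$, and $(\mathsf H-\bar{\mathsf H})v=2nv$. The difference of the two Casimir operators is
$$
\Omega=(\mathsf H+\bar{\mathsf H}-2)(\mathsf H-\bar{\mathsf H})+4(\mathsf E\mathsf F-\bar{\mathsf E}\bar{\mathsf F}).
$$
It is skew-symmetric and commutes with the self-adjoint operator $P_r$, so $\re(\Omega v,P_rv)=0$. Conjugation by $\fr{0,e^{2s}}$ turns $P_r$ into $P_{re^{2s}}$, whence $\re((\mathsf H+\bar{\mathsf H})v,P_rv)=rm'(r)$. As $\|\mathsf EP_r\|+\|\bar{\mathsf E}P_r\|\lesssim r$, we obtain
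$$
|rm'(r)-2m(r)|\lesssim r\|v\|_{W^{1,2}}^2.
$$
Integrating the derivative of $m(r)/r^2$ from $r$ to $1$ proves the claim.

Now let $\|v\|_{W^{1,2}}=1$ and let $\mu$ be the spectral measure of $v$ for the translation group. By the claim, $\mu\{|\xi|\le r\}\lesssim r$. The Fourier transform of $\mathbf 1_Q/|Q|$ is $O(1/(R|\xi|))$, so the square of the norm in question is $O(r+(Rr)^{-2})$. Take $r=R^{-2/3}$.
\end{proof}

\section{The saving function}

In this section, we set up the proof of Theorem \ref{general} and reduce it to two energy estimates. For the rest of the paper, we assume (H1) and (H2) and suppose, for the sake of contradiction, that $\Lnc$ is purely unrectifiable. By Fubini's theorem, $\Lnc$ then has zero area.

Fix a frame $x_0$. Constants may depend on $\Gamma$, on $x_0$ and on the lower bound in (H2), but not on $j$. Define
$$
\kappa(y)=\exp\bigl(-(7C_0+2)\dist(y,\pi(x_0))\bigr),\qquad y\in M.
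$$
This weight is integrable and its logarithm is Lipschitz.

\begin{lemma}\label{hardy}
If $f:X\to[0,1]$ is Lipschitz and $f(x_0)=0$, then for $0<\delta\le1/2$,
$$
\int_{\{f\ge\delta\}}\kappa\lesssim\delta^{-15}\E(f),
$$
with a constant that depends on the Lipschitz constant of $f$.
\end{lemma}

\begin{proof}
Let $x_0g$ be a point of $\{f\ge\delta\}$ closest to $x_0$, at distance $R=|g|$. By (\ref{eq:conj}), $D_gf\ge\delta/2$ on a ball of radius $c\delta e^{-C_0R}$ about $x_0$. Hence (\ref{eq:jump}) gives $e^{-7C_0R}\lesssim\delta^{-15}\E(f)$. On the other hand, the integral of $\kappa$ over the complement of $B(x_0,R)$ is $O(e^{-7C_0R})$.
\end{proof}

We reward rays that come close to $y_j$ and charge them at rate $\kappa$ on the way. More precisely, let $b(y)=\frac12\min\{1,(2-\dist(y,y_j))_+\}$, and for $x\in X$ and $z\in\mathbb C$, put
$$
w_x(z)=\sup_{0<t\le1}\biggl\{b(x(z,t))-\int_t^1\kappa(x(z,s))\,\frac{ds}s\biggr\}\in[0,\tfrac12].
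$$
The {\em saving} at $x$ is
$$
S(x)=S_j(x)=1-\inf_\gamma\int_\gamma(1-w_x)\,|dz|,
$$
where $\gamma$ ranges over rectifiable curves from $-\frac12$ to $\frac12$. We refer to the integral as the {\em cost} of $\gamma$. It is enough to consider curves of length at most 2, and these lie in the closed unit disk. Note that $0\le S\le\frac12$, and that $S=\frac12$ at the frames over $y_j$.

If $0<|\lambda|\le1$ and $z'=z+\lambda\zeta$, then by definition,
$$
w_x(z')\ge w_{x\fr{z,\lambda}}(\zeta)-\int_{|\lambda|}^1\kappa(x(z',s))\,\frac{ds}s,
$$
while
\begin{equation}\label{eq:upper}
w_x(z')\le w_{x\fr{z,\lambda}}(\zeta)\qquad\text{if } b(x(z',s))=0\text{ for }|\lambda|\le s\le1.
\end{equation}
Consider a polygon from $-\frac12$ to $\frac12$ with sides $[z_i-\lambda_i/2,\,z_i+\lambda_i/2]$, where $0<|\lambda_i|\le1$. Replacing each side by a nearly optimal curve for the frame $x\fr{z_i,\lambda_i}$, we get
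\begin{equation}\label{eq:polygon}
1-S(x)\le\sum_i|\lambda_i|\biggl(1-S(x\fr{z_i,\lambda_i})+C\int_{|\lambda_i|}^1\kappa(x(z_i,s))\,\frac{ds}s\biggr).
\end{equation}
In particular, $\A S\le S+C\kappa$.

\begin{lemma}\label{saving}
The functions $S_j$ are uniformly Lipschitz and tend to zero pointwise.
\end{lemma}

\begin{proof}
Suppose that $|g|=\varepsilon$ is small. For $|z|\le1$ and $t\le1$, the points $g(z,t)$ and $(g(z),t)$ are at hyperbolic distance $O(\varepsilon)$. Passing from one to the other changes $b$ by $O(\varepsilon)$ and $\kappa$ by a factor $1+O(\varepsilon)$. In the definition of $w_x$, only those $t$ for which the integral is at most $\frac12$ matter. Hence $w_{xg}(z)=w_x(g(z))+O(\varepsilon)$. Applying $g$ to a competitor for $xg$ and correcting its endpoints shows that $S(x)\ge S(xg)-O(\varepsilon)$. This proves the first assertion.

Next, fix $x=\Gamma g$ and let
$$
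Z=\biggl\{z\in\mathbb C:\ g(z)\in\Lambda,\ \int_0^1\kappa(x(z,s))\,\frac{ds}s\le\frac12\biggr\}.
$$
This set is closed by Fatou's lemma, and $g(Z)\subset\Lnc$. Suppose that, along a subsequence, the $j$-th function $w_x$ is positive at $z_j$ and $z_j\to z$. Then $x(z_j,t_j)\in B(y_j,2)$ for some $t_j$, and the integral of $\kappa$ down to height $t_j$ is less than $\frac12$. Since $y_j\to\infty$, we have $t_j\to0$. Since $y_j\in\mathcal C$, we have $g(z)\in\Lambda$. Thus $z\in Z$. In other words, $w_x$ vanishes on any given compact subset of $\mathbb C\setminus Z$ once $j$ is large.

If $S_j(x)>c>0$ for infinitely many $j$, take curves of length at most 2 and cost at most $1-c$, and let $\gamma$ be a subsequential limit. By lower semicontinuity of length, $\mathcal H^1(\gamma\setminus Z)\le1-c$. Thus $\mathcal H^1(\gamma\cap Z)\ge c$, contrary to our assumption.
\end{proof}

We now cut off $S$ away from the core. Write $d(x)=\dist(\pi(x),\mathcal C)$ and define
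$$
f_s=\bigl(\min\{S,\,11-d\}-s\bigr)_+,\qquad s\ge0.
$$
Thus $f_s=(S-s)_+$ where $d\le10$, and $f_s=0$ where $d\ge11$. The {\em collar} $\mathcal N=\{5\le d\le13\}$ is covered by finitely many right translates of the set of frames over the unit neighborhood of $\partial\mathcal C$. By (H1), it has finite measure. As $q_\pm$ move $(0,1)$ by less than 1,
\begin{equation}\label{eq:super}
f_s-\A f_s\ge-C\kappa-\mathbf 1_{\mathcal N}
\end{equation}
holds everywhere when $s=0$. When $s>0$, it holds at every $x$ for which $f_s(xq_+)$ and $f_s(xq_-)$ are both positive.

The following lemma replaces integration by parts, which is not directly available because $\mathcal C$ has infinite volume.

\begin{lemma}\label{flux}
Let $h\ge0$ be a bounded measurable function which vanishes where $d\ge11$. If the negative part of $h-\A h$ is integrable, then
$$
\int_X(h-\A h)\le\int_X\kappa h.
$$
\end{lemma}

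\begin{proof}
Let $\nu=\max\{\kappa,\mathbf 1_{\{11\le d\le13\}}\}$. Define $\varphi_0=0$ and $\varphi_{n+1}=\nu+(1-\nu)\A^*\varphi_n$, where $\A^*$ averages over $q_\pm^{-1}$. The functions $\varphi_n$ are integrable, increase with $n$ and take values in $[0,1]$. They satisfy $\varphi_n-\A^*\varphi_n\le\nu$. Therefore
$$
\int\varphi_n(h-\A h)\le\int\nu h=\int\kappa h.
$$
It remains to see that $\varphi_n\to1$ almost everywhere on $\{d\le12\}$, which contains the support of $h-\A h$.

The number $1-\varphi_n(x)$ is the average of $\prod_{i<n}(1-\nu(x^{(i)}))$ over sequences with $x^{(0)}=x$ and $x^{(i+1)}=x^{(i)}q_\pm^{-1}$. For each such sequence, $\pi(x^{(i)})$ lies within distance 1 of $x(0,2^i)$. For almost every $x=\Gamma g$, the point $g(\infty)$ is either conical or outside $\Lambda$. In the first case, $\sum\kappa(x^{(i)})=\infty$. In the second case, $d(x^{(i)})\to\infty$ in steps of size at most 1, so $\nu(x^{(i)})=1$ for some $i$.
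\end{proof}

\begin{corollary}\label{small-energy}
As $j\to\infty$, we have $\E(f_0)\to0$.
\end{corollary}

\begin{proof}
The function $h=2f_0-f_0^2$ satisfies
$$
h-\A h=2(1-f_0)(f_0-\A f_0)+\frac12\sum_\pm(D_{q_\pm}f_0)^2.
$$
By (\ref{eq:super}) and Lemma \ref{flux}, $\frac12\E(f_0)\le\int\kappa h+2\|(f_0-\A f_0)_-\|_1$. Both terms tend to zero by Lemma \ref{saving} and dominated convergence.
\end{proof}

The next two theorems will be proved in Sections \ref{sec:bending} and \ref{sec:thin}. Their constants do not depend on $j$, $s$ or $\delta$.

\begin{theorem}\label{bending}
If $f_s(x_0)=0$ and $0<\delta<1/10$, then
$$
\E_{5/3}(f_{s+4\delta})\lesssim\delta^{-C}\E(f_s).
$$
\end{theorem}

\begin{theorem}\label{thin}
There is a constant $c>0$ such that $\E(f_s)\lesssim\E_{5/3}(f_s)^{1+c}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
Let $s_n=\frac14-2^{-n-3}$ and $a_n=\E(f_{s_n})$. For large $j$, we have $S(x_0)\le\frac18$, so the two theorems give
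$$
a_{n+1}\le C^{n+1}a_n^{1+c}.
$$
By Corollary \ref{small-energy}, we can make $a_0\le\E(f_0)$ so small that this recursion forces $a_n\to0$. Then $\E(f_{1/4})=0$, and $f_{1/4}$ vanishes identically by Lemma \ref{hardy}. However, $f_{1/4}=\frac14$ at the frames over $y_j$.
\end{proof}

\section{Bending a family of segments}\label{sec:bending}

In this section, we prove Theorem \ref{bending}. Throughout, $\omega$ is a sufficiently small negative power of 2. We call a smooth function $\Psi:\mathbb C\to\mathbb R$ {\em admissible} if it is supported in $B(0,\frac12)$ and
$$
\|\nabla\Psi\|_\infty\le1/2,\qquad\|\nabla^2\Psi\|_\infty\le\omega^{-10}.
$$
Let $\partial_\theta$ and $\partial_\theta^\perp$ denote the derivatives in the directions $e^{i\theta}$ and $ie^{i\theta}$. When parallel lines of direction $e^{i\theta}$ are bent by $\Psi$, their density changes by $\partial_\theta^\perp\Psi$, while their length changes only by $O(|\partial_\theta\Psi|^2)$. The following lemma shows that if bending is unprofitable in every direction, then the landscape is very flat.

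\begin{lemma}\label{planar}
Let $u:\mathbb C\to[0,1]$ be measurable. Suppose that
\begin{equation}\label{eq:unprofitable}
\int u\,\partial_\theta^\perp\Psi\,dA\le C\int|\partial_\theta\Psi|^2\,dA+e_\theta
\end{equation}
for all $\theta$ and all admissible $\Psi$, where $e_\theta\ge0$ has average $\bar e$. Let $k$ be a real function supported in $B(0,\omega^4)$ with $\int k=0$, $\|k\|_1\le2$ and total variation $\|\nabla k\|\lesssim\omega^{-6}$. Then the set
$$
E=\Bigl\{|z|<\tfrac14:\ \Bigl|\int u(z+\zeta)k(\zeta)\,dA(\zeta)\Bigr|>\omega\Bigr\}
$$
has area $|E|\lesssim\omega^{-3/2}\log(1/\omega)\,(\bar e+\omega^{20})$.
\end{lemma}

\begin{proof}
Let $\varsigma$ be the sign of the above integral on $E$ and zero elsewhere, and put $\varphi=k*\varsigma$. Then
$$
\int u\varphi\ge\omega|E|,\qquad\|\varphi\|_\infty\le2,\qquad\|\varphi\|_2^2\le4|E|.
$$
Fix an even smooth function $\beta:\mathbb R\to[0,1]$ which is supported in $[-1,1]$ and equals 1 near the origin. Let $m(D)$ be the Fourier multiplier with symbol $m(\xi)=\beta(\omega^8|\xi|)-\beta(\omega^2|\xi|)$. The assumptions on $k$ give $\|k-m(D)k\|_1\lesssim\omega^2$. Hence
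\begin{equation}\label{eq:band}
\int u\cdot m(D)\varphi\ge\omega|E|/2.
\end{equation}

Set $\alpha=\omega^{1/2}$ and $\varepsilon=c/\log(1/\omega)$. Let $\xi_\theta,\xi_\theta^\perp$ be the components of $\xi$ along $e^{i\theta}$ and $ie^{i\theta}$. Define real functions $\Psi_\theta$ by
$$
\widehat\Psi_\theta(\xi)=\varepsilon\,\frac{a_\theta(\xi)\,m(\xi)}{i\xi_\theta^\perp}\,\widehat\varphi(\xi),\qquad a_\theta(\xi)=\beta\Bigl(\frac{\xi_\theta}{\alpha\,\xi_\theta^\perp}\Bigr).
$$
Split $m$ into $O(\log(1/\omega))$ dyadic pieces $|\xi|\asymp R$, where $\omega^{-2}\lesssim R\lesssim\omega^{-8}$. On each piece, the multiplier is $\varepsilon/R$ times a bump function adapted to an $\alpha R\times R$ rectangle. Its kernel decays rapidly outside the dual rectangle, which has diameter $O(\omega^{3/2})$. Consequently, $\|\nabla\Psi_\theta\|_\infty\le\frac14$ if $c$ is small, $\|\nabla^2\Psi_\theta\|_\infty\lesssim\omega^{-8}$, and $\Psi_\theta$ and its first two derivatives are $O(\omega^{20}|z|^{-3})$ for $|z|\ge\frac13$. Multiplication by a fixed cutoff makes $\Psi_\theta$ admissible. Thus (\ref{eq:unprofitable}) holds for $\Psi_\theta$ itself, up to an error $O(\omega^{20})$.

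We average this inequality over $\theta$. The average of $a_\theta(\xi)$ does not depend on $\xi$ and is comparable to $\alpha$. Also, $|\xi_\theta|\le\alpha|\xi_\theta^\perp|$ on the support of $a_\theta$. By (\ref{eq:band}) and Plancherel's theorem,
$$
\varepsilon\alpha\omega|E|\lesssim\varepsilon^2\alpha^3|E|+\bar e+\omega^{20}.
$$
Since $\alpha^2=\omega$ and $\varepsilon$ is small, the first term on the right can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bending}]
Write $f=f_s$, $\E=\E(f)$, $\ell=\delta^{-1}\log(1/\omega)$ and $\rho=\omega^{1000}$. We call a function $e$ on $X$ {\em negligible} if
$$
|e|\le e_1+C\omega^{20}\qquad\text{with}\qquad\|e_1\|_1\lesssim\ell^C\E.
$$
An average of right translates of a negligible function is negligible. Let $K\subset G$ be a compact set which contains the rotations and the closed ball of radius 6. Moving directly away from the core, we see that $f$ has a zero in $xK$ whenever $x\in\mathcal N$.

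\medskip

\noindent{\em Step 1: Straight segments.}
Let $\Phi$ be the convex $C^1$ function which vanishes on $[0,\delta]$, is quadratic on $[\delta,2\delta]$ and equals $t-\frac32\delta$ for $t\ge2\delta$. Put $h=\Phi\circ f$. If $f(x)\ge\delta$, then either (\ref{eq:super}) holds at $x$, or one of $|D_{q_\pm}f(x)|$ is at least $\delta$. By Taylor's formula,
$$
(h-\A h)_-\lesssim\mathbf 1_{\{f\ge\delta\}}(\kappa+\mathbf 1_{\mathcal N})+\delta^{-2}\sum_\pm(D_{q_\pm}f)^2.
$$
The right side has integral $O(\delta^{-C}\E)$, by Lemma \ref{hardy} and (\ref{eq:jump}). Lemmas \ref{flux} and \ref{hardy} then give $\|h-\A h\|_1\lesssim\delta^{-C}\E$, and so $\|h-\A^nh\|_1\lesssim n\delta^{-C}\E$.

Let $\rho'=2^{-n}\in[\rho,\omega^{20}]$. The number $\A^nh(x)$ is the average of $h(x\fr{t,\rho'})$ over the midpoints $t$ of the $2^n$ equal subintervals of $[-\frac12,\frac12]$. Replace $x$ by $x\fr{t',1}$ and average over $|t'|\le\rho'/2$. Since $h$ is Lipschitz, we find that
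\begin{equation}\label{eq:straight}
h(x)-\int_{-1/2}^{1/2}h(x\fr{t,\rho'})\,dt\qquad\text{is negligible.}
\end{equation}

\medskip

\noindent{\em Step 2: Forgetting the direction.}
Define $u_x(z)=\bar h(x\fr{z,\rho})$. We claim that there is a negligible function $e$ such that
\begin{equation}\label{eq:isotropy}
\biggl|\int_P\phi(z)\bigl[h(x\fr{z,\rho\lambda(z)})-u_x(z)\bigr]\,dA(z)\biggr|\le e(x)
\end{equation}
simultaneously for all rectangles $P$ in the unit disk and all functions $\phi:P\to\mathbb R$ and $\lambda:P\to S^1$ whose sup norms and Lipschitz constants are at most $\omega^{-20}$.

By (\ref{eq:hopf}), averaged over rotations, $h-\bar h=v_0+O(\omega^{50})$ with $\|v_0\|_2^2\lesssim\ell^C\E$. Mollify on the right at scale $\omega^{50}$ and subtract the average over rotations. As $h-\bar h$ is Lipschitz, this gives
$$
h-\bar h=v+O(\omega^{50}),\qquad\|v\|_{W^{1,2}}\lesssim\omega^{-50}\|v_0\|_2,
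$$
where $v$ satisfies the hypotheses of Lemma \ref{mixing}. Cover the unit disk by grid squares $Q$ of side length $\omega^{70}$, and choose an $\omega^{70}$-net in $S^1$. Discard the squares which meet $\partial P$, and replace $\phi$ and $\lambda$ by constants on the others. The left side of (\ref{eq:isotropy}) is then at most
$$
C\omega^{20}+\omega^{-20}\sum_{Q,\lambda}\biggl|\int_Qv(x\fr{z,\rho\lambda})\,dA(z)\biggr|,
$$
where $\lambda$ runs over the net. Call the second term $a(x)$. Since $\fr{z,\rho\lambda}=\fr{0,\rho\lambda}\fr{z/(\rho\lambda),1}$, Lemma \ref{mixing} with $R=\omega^{70}/\rho$ gives $\|a\|_2\lesssim\omega^{20}\|v_0\|_2$. The claim follows from the inequality $a\le\omega^{20}+\omega^{-20}a^2$.

\medskip

\noindent{\em Step 3: Bent segments.}
Let $Y=\{f\ge3\delta\}$. We claim that there is a negligible function $e$ such that for all $x\in Y$ and all admissible $\Psi$,
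\begin{equation}\label{eq:bent}
\int u_x\,\partial_0^\perp\Psi\,dA\le C\int|\partial_0\Psi|^2\,dA+e(x).
\end{equation}

The level sets of $\im z+\Psi(z)$ foliate the square $P=[-\frac12,\frac12]^2$ by graphs $\gamma_y$, $|y|\le\frac12$, joining $iy-\frac12$ to $iy+\frac12$. Their slopes are at most $2|\partial_0\Psi|$. Let $\lambda(z)$ be their unit tangent field, and put $J=1+\partial_0^\perp\Psi$. In the coordinates $t=\re z$ and $y$, we have $dt\,dy=J\,dA$.

Inscribe in $\gamma_y$ the polygon whose interior vertices have real parts in $t_0+\rho\mathbb Z$, and apply (\ref{eq:polygon}) at the frame $x\fr{iy,1}$. The two extreme sides contribute $O(\rho\log(1/\rho))$. For any other side, let $z$ be the point of $\gamma_y$ with the same real part as its midpoint. Up to an error $O(|\partial_0\Psi(z)|^2+\rho\omega^{-10})$, the length of the side divided by $\rho$ is 1, and its frame is $x\fr{z,\rho\lambda(z)}$. We use that $S$ is Lipschitz and average over $t_0$ and $y$ to obtain
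\begin{align}
\int_PJ(z)\,S(x\fr{z,\rho\lambda(z)})\,dA\le{}&\int_{-1/2}^{1/2}S(x\fr{iy,1})\,dy+C\int|\partial_0\Psi|^2\,dA\notag\\
&+C\int_P\int_\rho^1\kappa(x(z,t))\,\frac{dt}t\,dA+\omega^{20}.\label{eq:foliation}
\end{align}

Call a frame $x'$ {\em bad} if $f<2\delta$ somewhere on $x'K$. If $x'$ is not bad, then $d(x')<5$, and so $S=h+s+\frac32\delta$ at every rotation of $x'$. For $z\in P$ and $\rho\le t\le1$, (\ref{eq:jump}) gives
$$
\bigl|\{x\in Y:\ x\fr{z,t}\text{ is bad}\}\bigr|\lesssim\ell^C\E.
$$
Together with Lemma \ref{hardy}, this also gives $\int_Y\kappa(x(z,t))\,dx\lesssim\ell^C\E$. Since $\int_PJ\,dA=1$, we may therefore replace $S$ by $h$ and delete the term with $\kappa$ in (\ref{eq:foliation}). On $Y$, the error is bounded by a negligible function which does not depend on $\Psi$. By (\ref{eq:straight}) and (\ref{eq:isotropy}), the two integrals of $h$ can in turn be replaced by $\int_PJu_x\,dA$ and $\int_Pu_x\,dA$. This proves (\ref{eq:bent}).

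Let $Y'$ be the set of frames all of whose rotations lie in $Y$. Since $u_{x\fr{0,e^{i\theta}}}(z)=u_x(e^{i\theta}z)$, the function $u_x$ satisfies (\ref{eq:unprofitable}) for every $x\in Y'$, with a negligible average error $\bar e(x)$.

\medskip

\noindent{\em Step 4: The energy estimate.}
Fix $q\in\{q_+,q_-\}$ and let $\tau=\omega^4$. For $|z|<\frac14$, the frames $x\fr{z,\tau}$ and $x\fr{z,\tau}q$ correspond to a horizontal segment of length $\tau$ and to one of its halves. Shifting these segments vertically by at most $\omega^6$ changes the values of $h$ by $O(\omega^2)$. We average over these shifts and apply (\ref{eq:straight}) and (\ref{eq:isotropy}) to get
$$
\biggl|D_qh(x\fr{z,\tau})-\int u_x(z+\zeta)k(\zeta)\,dA(\zeta)\biggr|\le C\omega^2+e(x)+e'(x\fr{z,\tau}).
$$
Here $e$ and $e'$ are negligible, and $k$ is the difference of the normalized indicator functions of two rectangles of height $2\omega^6$ and lengths $\tau/2$ and $\tau$. This kernel satisfies the hypotheses of Lemma \ref{planar}.

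Let $E_x(t)=\{|z|<\frac14:|D_qh(x\fr{z,\tau})|>t\}$. By Lemma \ref{planar} and Chebyshev's inequality,
$$
|E_x(2\omega)|\lesssim\omega^{-3/2}e_1(x)+\omega^{18},\qquad x\in Y',
$$
for some $e_1\ge0$ with $\|e_1\|_1\lesssim\ell^C\E$. If $E_x(3\omega)$ is non-empty, then $|E_x(2\omega)|\gtrsim(\omega\tau)^2=\omega^{10}$ because $h$ is Lipschitz, and the term $\omega^{18}$ can be absorbed. In either case, $|E_x(3\omega)|\lesssim\omega^{-3/2}e_1(x)$. By Fubini's theorem, there is a point $z$ with
$$
\bigl|\{x\in Y':|D_qh(x\fr{z,\tau})|>3\omega\}\bigr|\lesssim\omega^{-3/2}\ell^C\E.
$$

Finally, $f_{s+4\delta}=(h-\frac52\delta)_+$, so $|D_qf_{s+4\delta}|\le|D_qh|$. Suppose that $x\notin Y'$ and $D_qf_{s+4\delta}(x\fr{z,\tau})\ne0$. Then $f>4\delta$ at $x\fr{z,\tau}$ or at $x\fr{z,\tau}q$, while $f<3\delta$ at a rotation of $x$. By (\ref{eq:jump}), such $x$ form a set of measure $O(\ell^C\E)$. The invariance of Haar measure now yields
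$$
\bigl|\{|D_qf_{s+4\delta}|>3\omega\}\bigr|\lesssim\delta^{-C}\omega^{-3/2}\log^C(1/\omega)\,\E.
$$
Since $5/3>3/2$, the theorem follows by summing over dyadic $\omega$.
\end{proof}

\section{Cusps and short geodesics}\label{sec:thin}

In this section, we prove Theorem \ref{thin}. If the injectivity radius is bounded below, a Lipschitz function of small energy has uniformly small increments, and the theorem is immediate. In general, we must show that the large increments inside the thin part carry little energy.

For $x=\Gamma g$, let
$$
\iota(x)=\min\Bigl\{1,\ \min_{\sigma\in\Gamma\setminus\{1\}}|g^{-1}\sigma g|\Bigr\}.
$$
This depends only on $\pi(x)$, and $\log\iota$ is $C_0$-Lipschitz by (\ref{eq:conj}). Hence $\kappa\lesssim\iota$, and $\iota\gtrsim1$ on the support of $b$. A ball of radius $r\le\iota(x)/2$ about $x$ has measure $\asymp r^6$. A unit ball about $\pi(x)$ has volume $O(\iota(x))$, as one sees by considering the first $1/\iota(x)$ powers of a shortest element.

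\begin{proof}[Proof of Theorem \ref{thin}]
Write $f=f_s$ and $\mathscr F=\E_{5/3}(f)$. Since $\E(f)\le\mathscr F$, we may assume that $\mathscr F$ is small and positive. Put $\eta=\mathscr F^{1/10000}$. We will show that
\begin{equation}\label{eq:big-jumps}
\bigl|\{|D_{q_\pm}f|>C\eta\}\bigr|\lesssim\eta\,\mathscr F.
\end{equation}
This gives $\E(f)\lesssim\eta^{1/3}\mathscr F$, as required.

\medskip

\noindent{\em Step 1: The thick part.}
For $g$ in a fixed compact set, (\ref{eq:hopf}) gives $|\{|D_gf|>t\}|\lesssim t^{-5/3}\log^4(2/t)\,\mathscr F$ for $0<t\le1$, and hence
\begin{equation}\label{eq:74}
\|D_gf\|_{7/4}^{7/4}\lesssim\mathscr F.
\end{equation}
It follows that $|D_gf(x)|\le\eta$ whenever $\iota(x)\ge\eta^{500}$. Otherwise, $|D_gf|\ge\eta/2$ would hold on a set of measure $\gtrsim\eta^{3000}$, contradicting (\ref{eq:74}).

Let $\psi$ be a bounded, compactly supported, left $\mathrm{PSU}(2)$-invariant probability density on $G$. Define a continuous function on $M$ by $V(\pi(x))=\int f(xg)\psi(g)\,dg$. Then $|f-V|\le\eta$ where $\iota\ge\eta^{500}$. The oscillation of $V$ on $B(\pi(x),2)$ is bounded by a constant times the integral of $|D_gf(x)|$ over a fixed compact set of $g$. Thus, by (\ref{eq:74}),
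\begin{equation}\label{eq:osc}
\int_M\bigl(\osc_{B(y,2)}V\bigr)^{7/4}\,dy\lesssim\mathscr F.
\end{equation}

\medskip

\noindent{\em Step 2: Leaving the thin part.}
It remains to consider frames $x$ with $\iota=\iota(x)<\eta^{500}$ and $d(x)\le12$. Conjugate $\Gamma$ so that $x$ is the class of the identity. Let $\sigma=\exp W$ be a shortest element, where $W=P(z)\,\partial_z$ for a polynomial $P$ of degree at most 2, and $\|W\|\asymp\iota$. As seen from the point $(z,t)$, the norm of $W$ is
\begin{equation}\label{eq:norm}
\|W\|_{(z,t)}\asymp|P(z)|/t+|P'(z)|+t|P''|.
\end{equation}
Put $\rho=\iota/\eta$. For $|z|\le3$ and $\rho\le t\le1$, we have $\iota(x(z,t))\lesssim\iota/t\le\eta$. Therefore
\begin{equation}\label{eq:descent}
b(x(z,t))=0\qquad\text{and}\qquad\int_\rho^1\kappa(x(z,t))\,\frac{dt}t\lesssim\eta.
\end{equation}

Choose $R\in[2,3]$ so that the circle $|z|=R$ stays at distance more than $\eta$ from the zeros of $P$. Let $\Delta$ be the closed disk $|z|\le R$ with the open $\eta$-disks about these zeros removed, and let
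$$
\Sigma(x)=\{x(z,\rho):z\in\Delta\}\subset M.
$$
This set is connected. On $\Delta$, we have $|P|\gtrsim\iota\eta^2$, so $\eta^3\lesssim\|W\|_{(z,\rho)}\lesssim\eta$.

We claim that $\iota(y)\ge c\eta^3$ for $y\in\Sigma(x)$. By the Margulis lemma, a non-trivial element of $\Gamma$ whose length at $(z,\rho)$ is less than $c\eta^3$ has the same fixed points as $\sigma$. It therefore equals $\exp(aW)$ with $|a|\lesssim c$. For small $c$, this contradicts the minimality of $\sigma$.

\medskip

\noindent{\em Step 3: If $\osc_{\Sigma(x)}V\le\eta$, then $|D_{q_\pm}f(x)|\lesssim\eta$.}
Let $m_-$ and $m_+$ be the infimum and supremum of $S$ on the frames over $\Sigma(x)$. For $x'\in\{x,xq_+,xq_-\}$, we claim that
\begin{equation}\label{eq:sandwich}
m_--C\eta\le S(x')\le m_++C\eta.
\end{equation}
We work in the coordinates of $x$, in which $x'$ corresponds to a real segment $I$ of length 1 or $\frac12$.

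For the lower bound, cut $I$ into pieces of length $\rho$ and a shorter remainder, and use (\ref{eq:polygon}) and (\ref{eq:descent}). The pieces whose midpoints are not in $\Delta$ have total length $O(\eta)$.

For the upper bound, take a competitor of length at most $2|I|$ and cut it each time it first reaches distance $\rho$ from the previous cut. The real projections of the resulting chords cover $I$, apart from a set of length at most $\rho$. The chords whose midpoints are not in $\Delta$ project into a set of length $O(\eta)$. Hence there are at least $(|I|-C\eta)/\rho$ other chords. By (\ref{eq:upper}) and (\ref{eq:descent}), the arc of each of these costs at least $\rho(1-m_+)$. This proves (\ref{eq:sandwich}).

Next, we check that $f=(S-s)_+$ on the frames over $\Sigma(x)$. If $S>0$ at a frame $x\fr{z,\rho\lambda}$ with $|\lambda|=1$, then some point $(z',t)$ with $|z'-z|\le\rho$ and $t\le\rho$ lies within distance 2 of the convex hull of $\Lambda$. The point $(z',1)$ lies within distance 16 of the hull and is very far from $(z',\rho)$. Since hyperbolic quadrilaterals are thin, $(z',\rho)$ lies within distance 5 of the hull, and so $d(x\fr{z,\rho\lambda})\le6$. This proves the assertion for the frames $x\fr{z,\rho\lambda}$ with $z\in\Delta$. These are the only frames used in the proof of (\ref{eq:sandwich}), so we may and do take $m_\pm$ over these frames alone.

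Since $|f-V|\le\eta$ over $\Sigma(x)$, we conclude that
$$
(m_+-s)_+-(m_--s)_+\le3\eta.
$$
If $d(x)\le9$, then $f(x')=(S(x')-s)_+$ for all three frames $x'$, and we are done by (\ref{eq:sandwich}). If $d(x)>9$, then $\Lambda$ lies in a spherical disk of radius $10^{-3}$. Some $z\in\Delta$ is at Euclidean distance at least $\frac12$ from this disk, and $f(x\fr{z,\rho})=0$ because $(z,\rho)$ is far from the hull. Hence $(m_+-s)_+\le3\eta$, and $0\le f(x')\le(S(x')-s)_+\lesssim\eta$.

\medskip

\noindent{\em Step 4: Counting.}
Let $\mathcal Y$ be a maximal 1-separated subset of $\{y\in M:\iota(y)\ge c\eta^3\}$, and put $o(y)=\osc_{B(y,1)}V$. The balls $B(y,\frac12)$, $y\in\mathcal Y$, are disjoint and have volume $\gtrsim\eta^{18}$. By (\ref{eq:osc}),
\begin{equation}\label{eq:net}
\sum_{y\in\mathcal Y}o(y)^{7/4}\lesssim\eta^{-18}\mathscr F.
\end{equation}
Let $\mathcal Y(x)$ consist of those $y\in\mathcal Y$ for which $B(y,1)$ meets $\Sigma(x)$. Fix a dyadic number $\iota\le\eta^{500}$, and consider the frames $x$ of Step 2 with $\iota\le\iota(x)<2\iota$. For these, we claim that
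\begin{equation}\label{eq:counts}
\#\mathcal Y(x)\lesssim\eta^{-18}/\iota
\qquad\text{and}\qquad
|\{x:y\in\mathcal Y(x)\}|\lesssim\eta^{-22}\iota\quad\text{for each }y\in\mathcal Y.
\end{equation}

For the first bound, let $U$ be the 2-neighborhood of $\Delta\times\{\rho\}$ in $\mathbb H^3$. The sets $\sigma^nU$ with $0\le n\le c/\iota$ lie in a slab $\{|z|\le4,\ t\asymp\rho\}$ of volume $O(\iota^{-2})$. The projection of $U$ to $M$ therefore has volume $O(1/\iota)$. It contains $B(y,\frac12)$ for each $y\in\mathcal Y(x)$.

For the second bound, conjugate $\Gamma$ so that $y$ lifts to $(0,1)$. If $y\in\mathcal Y(x)$, then $\pi(x)$ has a lift $p$ at distance $\log(1/\rho)+O(1)$ from $(0,1)$, and there is an element $\exp W\in\Gamma$ with
$$
\eta^3\lesssim\|W\|_{(0,1)}\lesssim\eta,\qquad\|W\|_p\lesssim\iota.
$$
Since $\iota(y)\ge c\eta^3$, there are $O(\eta^{-18})$ possibilities for $W$. After applying $z\mapsto1/z$ if necessary, $p=(z,t)$ with $|z|\le1$ and $t\asymp\rho$. By (\ref{eq:norm}), $|P(z)|+|P'(z)|\lesssim\iota$, which forces $|P''|\gtrsim\eta^3$. Thus $z$ lies within $O(\iota/\eta^3)=O(\rho/\eta^2)$ of the zero of $P'$. For each $W$, the possible points $p$ are therefore covered by $O(\eta^{-4})$ unit balls centered at such points. Each of these balls projects to a set of volume $O(\iota)$. This proves (\ref{eq:counts}).

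Since $\Sigma(x)$ is connected, $\osc_{\Sigma(x)}V\le\sum_{y\in\mathcal Y(x)}o(y)$. If this oscillation exceeds $\eta$, then H\"older's inequality gives
$$
\eta^{7/4}\lesssim(\eta^{-18}/\iota)^{3/4}\sum_{y\in\mathcal Y(x)}o(y)^{7/4}.
$$
By (\ref{eq:net}) and (\ref{eq:counts}), such frames lie in a set of measure $O(\eta^{-60}\iota^{1/4}\mathscr F)$. The sum of these bounds over dyadic $\iota\le\eta^{500}$ is $O(\eta\mathscr F)$. Together with Steps 1 and 3, this proves (\ref{eq:big-jumps}).
\end{proof}

\end{document}
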